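\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\usepackage[a4paper,margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\adm}{\mathscr{A}}
\newcommand{\weakstar}{\overset{\ast}{\rightharpoonup}}
\DeclareMathOperator{\dist}{dist}

\title[A dyadic proof of the expansion of fractional perimeters]
{A dyadic proof of the first-order expansion \\ of fractional perimeters
with prescribed exterior datum}
\author{Claude}
\date{Autonomous unpublished manuscript}

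\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of De Luca, Palatucci,
Piccinini and Ponsiglione on the first-order $\Gamma$-limit, as $s\to0^+$, of
the $s$-perimeter with prescribed exterior datum. The recovery sequence is
explicit: in each dyadic cube of side about $s$, the set is replaced by a slab
of the same volume. One estimate on dyadic cubes shows that this sequence has
the right energy, and the same estimate gives compactness. No embedding theorem,
mollification, coarea formula, boundary construction or diagonal argument is
needed.

The same proof covers volume constraints and exterior data that converge only
locally in measure. The construction also gives the zero-order $\Gamma$-limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A fractional perimeter charges pairs of points lying in different phases by a
negative power of their distance. Let $\Om\subset\R^N$ be open, bounded and
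Lipschitz, write $\Cc A:=\R^N\setminus A$, and set
\[
\I^s(A,B):=\int_A\ud x\int_B\frac{\ud y}{|x-y|^{N+s}},\qquad 0\le s<1 .
\]
For $0<s<1$, the $s$-perimeter in $\Om$ of a measurable set $E$ is
\[
{\rm Per}_s(E,\Om):=\I^s(E\cap\Om,\Cc E)+\I^s(\Om\setminus E,E\setminus\Om).
\]

The definition is due to Caffarelli, Roquejoffre and Savin~\cite{CRS10}. Suitably
scaled, ${\rm Per}_s$ $\Gamma$-converges to the classical perimeter as
$s\to1^-$~\cite{ADM11}. As $s\to0^+$ it diverges like $1/s$, with a coefficient
that depends only on $|E\cap\Om|$ and on the behavior of $E$ at infinity;
see~\cite{MS02,DFPV13,DFP26}. The next term depends on the shape of $E$. In the
whole space it is the $0$-fractional perimeter of De Luca, Novaga and
Ponsiglione~\cite{DLNP21}. In a domain, with the datum $G=E\setminus\Om$
prescribed, it was recently identified as a $\Gamma$-limit by De Luca, Palatucci,
Piccinini and Ponsiglione~\cite{DPPP26}. Our purpose is to give a simpler proof
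of their theorem.

\medskip
The difficulty lies in compactness and, above all, in the upper bound, because a
set of finite limit energy is not known a priori to have finite $s$-perimeter for
any $s>0$. In~\cite{DPPP26} compactness is deduced from the embedding theorem of
Jarohs and Weth~\cite{JW20}. The upper bound is obtained there from the density
of smooth sets compactly contained in $\Om$, followed by a pointwise limit and a
diagonal argument. To prove density, one removes a covering of $\partial\Om$ by
small balls, restores the volume with an interior ball, regularizes by means of
submodularity, convexity and the coarea formula, and corrects the volume again by
a dilation. Mollification followed by the choice of a level set is the usual
route to such density results; see~\cite{Lom18,CSV19,DLNP21}.

We replace all of these steps, as well as the embedding theorem, by two estimates
for the interior energy $J_s(F):=\I^s(F,\Om\setminus F)$ of a set $F\subset\Om$.
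Let $d_j(F)$ be the distance in measure from $F$ to the unions of dyadic cubes of
side $2^{-j}$. The first estimate is
\begin{equation}\label{intro1}
\sum_{j\ge1}d_j(F)\le C\bigl(1+J_0(F)\bigr).
\end{equation}
Since $d_j(F)$ is nonincreasing in $j$, it is $O(1/j)$ uniformly on sublevels of
$J_0$, and it is $o(1/j)$ for each $F$ of finite energy. The first fact is
compactness. To use the second, push the mass of $F$ in each cube to one side of
that cube, staying inside $\Om$. The resulting set $S$ satisfies
\begin{equation}\label{intro2}
J_s(S)\le 4^{js}\bigl(J_0(F)+Cj\,d_j(F)+C2^{-j}\bigr).
\end{equation}
Taking $2^{-j}$ comparable to $s$ gives a recovery sequence, which has exactly
the volume of $F$.

\medskip
Several ingredients are borrowed. The comparison of $|x-y|^{-N-s}$ with
$|y|^{-N-s}$ comes from~\cite{DFPV13} and~\cite[Remark~3.4]{DPPP26}, and our lower
bound is the application of Fatou's lemma found in~\cite{DPPP26}.
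Inequality~\eqref{intro1} is an elementary case of the description of Besov spaces
by approximation errors; see~\cite{DP88} and, for logarithmic smoothness,
\cite{DT23}. Compactness through the distance to local averages is the method
of~\cite[Theorem~7.1]{DPV12}, with cubes, and of~\cite{JW20}, with convolutions.
Filling cubes by slabs is the textbook way to approximate a density weakly by
sets. What we have not found in the literature is the observation that this
filling is a recovery sequence for the critical energy in the strong topology,
through~\eqref{intro1} and~\eqref{intro2}. None of the works cited is used in the
proofs.

\subsection{Main results and organization of the paper}

Section~\ref{sec:prel} fixes the notation, separates the exterior interactions
from $J_s$, and estimates the energy of the dyadic filling.

\medskip
\noindent{\it Zero order.}
In Section~\ref{sec:zero} the filling is used to recover the volumetric
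$\Gamma$-limit of $s\,{\rm Per}_s$ obtained in~\cite[Theorem~3.1]{DPPP26}. This
section is not needed for the main result.

\medskip
\noindent{\it First order.}
The main result is Theorem~\ref{thm:main}. In the notation of
Section~\ref{sec:prel}, for every measurable datum $G\subset\Cc\Om$ it gives
\[
\Per^s_G(\cdot)-\frac1s\,\mu^{(s)}_G(|\cdot\cap\Om|)
\overset{\Gamma}{\longrightarrow}\Per^0_G(\cdot)\qquad\text{as }s\to0^+
\]
in the strong $L^1$ topology, together with compactness. These are Theorems~4.7
and~4.2 of~\cite{DPPP26}. The complete proof consists of
Lemmas~\ref{lem:ext}, \ref{lem:fill} and~\ref{lem:dyadic} and the short
deductions in Subsections~\ref{sub:comp}--\ref{sub:upper}.

\medskip
\noindent{\it Varying data and volume constraints.}
At no extra cost, Theorem~\ref{thm:main} allows data $G_k$ that converge to $G$
locally in measure, whereas~\cite[Theorem~4.19]{DPPP26} assumes
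$|G_k\triangle G|\to0$. The other first-order variants,
\cite[Theorems~4.16, 4.17 and~4.20]{DPPP26}, follow in
Subsection~\ref{sub:var}.

\section{Preliminaries}\label{sec:prel}

All sets are Lebesgue measurable and are identified up to null sets. We write
$B_\rho$ for the open ball of radius $\rho$ centered at the origin, and
$\omega_N:=|B_1|$. We fix $R\ge2$ with $\Om\subset B_{R/2}$. The letter $C$
denotes constants depending only on $N$, $\Om$ and $R$. Since $s\to0^+$, we assume
throughout that $s\le1/2$.

The regularity of $\Om$ is used only through the standard fact that
\begin{equation}\label{Om}
\I^{1/2}(\Om,\Cc\Om)\le 2N\omega_N\int_\Om\dist(x,\Cc\Om)^{-1/2}\ud x<+\infty,
\end{equation}
which holds because $|\{x\in\Om:\dist(x,\Cc\Om)<t\}|\le Ct$ for all $t>0$.

We use the functionals of~\cite{DPPP26}. Given $G\subset\Cc\Om$, let
$\adm_G:=\{E:\ E\setminus\Om=G\}$. For $s>0$, let $\Per^s_G$ equal
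${\rm Per}_s(\cdot,\Om)$ on $\adm_G$ and $+\infty$ elsewhere. Define
\[
\alpha^s_1(A):=s\int_{A\setminus B_1}\frac{\ud y}{|y|^{N+s}},\qquad
\mu^{(s)}_G(m):=\alpha^s_1(\Cc G)\,m+\alpha^s_1(G)\,(|\Om|-m),
\]
and the renormalized energy
\[
\F^s_G(E):=\Per^s_G(E)-\frac1s\,\mu^{(s)}_G(|E\cap\Om|).
\]
The limit functional $\Per^0_G$ is $+\infty$ outside $\adm_G$. For $E\in\adm_G$,
with $F:=E\cap\Om$ and $H:=\Cc(\Om\cup G)$, it is
\begin{equation}\label{P0}
\begin{aligned}
\Per^0_G(E):={}&\I^0(F,\Om\setminus F)-|F|\int_{\Om\setminus B_1}\frac{\ud y}{|y|^N}\\
&+\I^0(F,H\cap B_1)
+\int_F\ud x\int_{H\setminus B_1}\Bigl(\frac1{|x-y|^N}-\frac1{|y|^N}\Bigr)\ud y\\
&+\I^0(\Om\setminus F,G\cap B_1)
+\int_{\Om\setminus F}\ud x\int_{G\setminus B_1}
\Bigl(\frac1{|x-y|^N}-\frac1{|y|^N}\Bigr)\ud y .
\end{aligned}
\end{equation}

\subsection{The exterior interactions}

For $s\in[0,1/2]$, $F\subset\Om$ and $E\subset\R^N$, set
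\begin{gather*}
J_s(F):=\I^s(F,\Om\setminus F),\qquad
K_s(x,y):=\frac1{|x-y|^{N+s}}-\frac{\chi_{\Cc B_1}(y)}{|y|^{N+s}},\\
L_s(E):=\int_\Om\ud x\int_{\Cc\Om}|\chi_E(x)-\chi_E(y)|\,K_s(x,y)\ud y
-|E\cap\Om|\int_{\Om\setminus B_1}\frac{\ud y}{|y|^{N+s}} .
\end{gather*}
Everything but $J_s$ is a bounded and continuous perturbation.

\begin{lemma}\label{lem:ext}
We have $|L_s(E)|\le C$. If $s_k\to0$ and $\chi_{E_k}\to\chi_E$ in
$L^1_{\rm loc}(\R^N)$, then $L_{s_k}(E_k)\to L_0(E)$. Moreover, for $E\in\adm_G$
and $0<s\le1/2$,
\begin{equation}\label{split}
\F^s_G(E)=J_s(E\cap\Om)+L_s(E),\qquad \Per^0_G(E)=J_0(E\cap\Om)+L_0(E).
\end{equation}
\end{lemma}

\begin{proof}
For $x\in\Om$, $y\in\Cc\Om$ and $s\in[0,1/2]$,
\[
|K_s(x,y)|\le
\begin{cases}
2+|x-y|^{-N-1/2}&\text{if }|y|<R,\\
C|y|^{-N-1}&\text{if }|y|\ge R.
\end{cases}
\]
The second line follows from the mean value theorem, since there
$|x-y|\ge|y|/2\ge1$. By~\eqref{Om}, the right-hand side is integrable on
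$\Om\times\Cc\Om$. This proves the bound on $L_s$. It also proves the
convergence, by dominated convergence, because every subsequence of
$\{\chi_{E_k}\}$ has a further subsequence converging almost everywhere.

Now let $E\in\adm_G$, with $F$ and $H$ as in~\eqref{P0}. On $\Om\times\Cc\Om$, the
factor $|\chi_E(x)-\chi_E(y)|$ is the characteristic function of
$W:=(F\times H)\cup((\Om\setminus F)\times G)$. Since $\Cc G$ is the disjoint
union of $H$ and $\Om$,
\begin{align*}
\Per^s_G(E)&=J_s(F)+\iint_W\frac{\ud x\ud y}{|x-y|^{N+s}},\\
\frac1s\,\mu^{(s)}_G(|F|)&=\iint_W\frac{\chi_{\Cc B_1}(y)}{|y|^{N+s}}\ud x\ud y
+|F|\int_{\Om\setminus B_1}\frac{\ud y}{|y|^{N+s}}<+\infty .
\end{align*}
Subtracting gives the first identity in~\eqref{split}. The second holds because
the last two lines of~\eqref{P0} add up to $\iint_WK_0$.
\end{proof}

\subsection{Filling dyadic cubes}

For $j\ge1$, let $\D_j$ be the family of cubes $2^{-j}(n+[0,1)^N)$,
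$n\in\mathbb Z^N$. At most $C2^{jN}$ of them meet $\Om$.

Let $f:\Om\to[0,1]$ be measurable. For $Q\in\D_j$, the function
$t\mapsto|\Om\cap Q\cap\{x_1<t\}|$ is continuous and takes the values $0$ and
$|\Om\cap Q|$. Hence there is a slab $T_Q=Q\cap\{x_1<t_Q\}$ with
$|\Om\cap T_Q|=\int_{\Om\cap Q}f\ud x$. We call
\[
S_j(f):=\Om\cap\bigcup_{Q\in\D_j}T_Q
\]
the \emph{dyadic filling} of $f$. By construction,
\begin{equation}\label{mass}
|S_j(f)\cap Q|=\int_{\Om\cap Q}f\ud x\qquad\text{for every }Q\in\D_j .
\end{equation}

\begin{lemma}\label{lem:fill}
Let $S=S_j(f)$. For every $F\subset\Om$ and every $s\in[0,1/2]$,
\begin{equation}\label{fill}
J_s(S)\le4^{js}\bigl(J_0(F)+Cj\,|S\triangle F|+C2^{-j}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $A\subset\Om$, put $m_A(z):=|\{x\in A:\ x+z\in\Om\setminus A\}|$. By Fubini's
theorem,
\[
J_s(A)=\int_{B_R}\frac{m_A(z)}{|z|^{N+s}}\ud z .
\]
We claim that
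\begin{equation}\label{two}
m_S(z)\le C2^j|z|\qquad\text{and}\qquad m_S(z)\le m_F(z)+|S\triangle F| .
\end{equation}
Suppose that $x\in S$ and $x+z\in\Om\setminus S$. Then $x\in T_Q$ and
$x+z\notin T_Q$ for one of the at most $C2^{jN}$ cubes $Q$ meeting $\Om$. As $T_Q$
is a box with sides at most $2^{-j}$, the points of $T_Q$ with this property have
measure at most $2^{-j(N-1)}\sum_i|z_i|$. This gives the first bound. For the
second, note that $x\in S\setminus F$, or $x+z\in F\setminus S$, or else $x\in F$
and $x+z\in\Om\setminus F$.

Let $r:=4^{-j}$. We use the first bound in~\eqref{two} on $B_r$. Outside $B_r$ we
use the second one, together with $|z|^{-s}\le r^{-s}$. This yields
\[
J_s(S)\le C2^j\,r^{1-s}
+r^{-s}\Bigl(J_0(F)+N\omega_N\,|S\triangle F|\,\log\frac Rr\Bigr),
\]
which implies~\eqref{fill}.
\end{proof}

In what follows, $\{s_k\}\subset(0,1)$ is an arbitrary sequence tending to $0$.
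Discarding finitely many terms, we have $s_k\le1/2$. We set
\begin{equation}\label{jk}
j_k:=\lceil\log_2(1/s_k)\rceil,\qquad\text{so that}\qquad
j_k\to+\infty\quad\text{and}\quad j_ks_k\to0 .
\end{equation}

\section{The zero-order $\Gamma$-limit}\label{sec:zero}

In this section we suppose that $\alpha(G):=\lim_{s\to0^+}\alpha^s_1(G)$ exists.
Since $\alpha^s_1(G)+\alpha^s_1(\Cc G)=N\omega_N$, the functions $\mu^{(s)}_G$ then
converge uniformly on $[0,|\Om|]$ to
\[
\mu_G(m):=(N\omega_N-\alpha(G))\,m+\alpha(G)\,(|\Om|-m).
\]
For functions on $\Om$ with values in $[0,1]$, weak-$*$ convergence as measures
is the same as weak-$*$ convergence in $L^\infty(\Om)$. We denote it by
$\weakstar$.

\begin{thm}\label{thm:zero}
Let $f\in L^\infty(\Om;[0,1])$.
\begin{itemize}
\item[(i)] ($\Gamma$-liminf inequality) If $\chi_{E_k\cap\Om}\weakstar f$, then
$\liminf_k s_k\Per^{s_k}_G(E_k)\ge\mu_G(\|f\|_{L^1})$.
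\item[(ii)] ($\Gamma$-limsup inequality) There are $E_k\in\adm_G$ with
$\chi_{E_k\cap\Om}\weakstar f$ and $s_k\Per^{s_k}_G(E_k)\to\mu_G(\|f\|_{L^1})$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:ext}, uniformly for $E\in\adm_G$ as $s\to0^+$,
\[
s\Per^s_G(E)=\mu_G(|E\cap\Om|)+sJ_s(E\cap\Om)+o(1).
\]
Then (i) follows from $J_s\ge0$ and $|E_k\cap\Om|\to\|f\|_{L^1}$. For (ii), take
$E_k:=S_{j_k}(f)\cup G$. By~\eqref{mass} and the uniform continuity of test
functions, $\chi_{E_k\cap\Om}\weakstar f$. By~\eqref{fill} with $F=\emptyset$ and
by~\eqref{jk}, $s_kJ_{s_k}(E_k\cap\Om)\le C4^{j_ks_k}j_ks_k\to0$.
\end{proof}

\section{The first-order $\Gamma$-limit}\label{sec:first}

We come to the main result. The existence of $\alpha(G)$ is no longer assumed.

\begin{thm}\label{thm:main}
Let $s_k\to0^+$, and let $G_k,G\subset\Cc\Om$ satisfy $\chi_{G_k}\to\chi_G$ in
$L^1_{\rm loc}(\R^N)$.
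\begin{itemize}
\item[(i)] ($\Gamma$-liminf inequality) If $E\in\adm_G$ and
\begin{equation}\label{conv}
|(E_k\triangle E)\cap\Om|\to0,
\end{equation}
then $\Per^0_G(E)\le\liminf_k\F^{s_k}_{G_k}(E_k)$.
\item[(ii)] ($\Gamma$-limsup inequality) For each $E\in\adm_G$ there are sets
$E_k\in\adm_{G_k}$ satisfying~\eqref{conv} and $|E_k\cap\Om|=|E\cap\Om|$, such that
$\F^{s_k}_{G_k}(E_k)\to\Per^0_G(E)$.
\item[(iii)] (Compactness) If $\sup_k\F^{s_k}_{G_k}(E_k)<+\infty$, then a
subsequence satisfies~\eqref{conv} for some $E\in\adm_G$.
\end{itemize}
\end{thm}

For $E_k\in\adm_{G_k}$ and $E\in\adm_G$, condition~\eqref{conv} implies
$\chi_{E_k}\to\chi_E$ in $L^1_{\rm loc}(\R^N)$. If moreover
$|G_k\triangle G|\to0$, and in particular if $G_k\equiv G$, it is equivalent to
$|E_k\triangle E|\to0$. Thus Theorem~\ref{thm:main}
contains~\cite[Theorems~4.2, 4.7 and~4.19]{DPPP26}.

\subsection{Compactness}\label{sub:comp}

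For $F\subset\Om$ and $j\ge1$, let
\[
d_j(F):=\sum_{Q\in\D_j}\min\{|Q\cap F|,|Q\setminus F|\}.
\]
This is the minimum of $|F\triangle U|$ among unions $U$ of cubes of $\D_j$. It is
attained by taking the cubes more than half occupied by $F$, all of which meet
$\Om$. Every union of cubes of $\D_j$ is a union of cubes of $\D_{j+1}$, so
$d_j(F)$ is nonincreasing in $j$.

\begin{lemma}\label{lem:dyadic}
If $F\subset\Om$ and $J_0(F)<+\infty$, then
\[
\sup_{j\ge1}\,j\,d_j(F)\le C\bigl(1+J_0(F)\bigr)
\qquad\text{and}\qquad\lim_{j\to+\infty}j\,d_j(F)=0 .
\]
\end{lemma}

\begin{proof}
Since $\min\{a,b\}\le2ab/(a+b)$, and cubes of $\D_j$ have diameter
$\sqrt N\,2^{-j}$,
\[
d_j(F)\le2\cdot2^{jN}\sum_{Q\in\D_j}|Q\cap F|\,|Q\setminus F|
\le2\int_F\ud x\int_{\Cc F}2^{jN}\chi_{\{2^j|x-y|\le\sqrt N\}}\ud y .
\]
Sum over $j\ge1$. The sum of the integrands vanishes if $|x-y|>\sqrt N$.
Otherwise, being a finite geometric sum, it is at most $2N^{N/2}|x-y|^{-N}$.
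Splitting $\Cc F$ into $\Om\setminus F$ and $\Cc\Om$, and using~\eqref{Om}, we get
\[
\sum_{j\ge1}d_j(F)\le4N^{N/2}\bigl(J_0(F)+N^{1/4}\,\I^{1/2}(\Om,\Cc\Om)\bigr)
\le C\bigl(1+J_0(F)\bigr).
\]
By monotonicity, $j\,d_j(F)\le2\sum_{i>j/2}d_i(F)$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
The energy bound forces $E_k\in\adm_{G_k}$. Let $F_k:=E_k\cap\Om$. By
Lemma~\ref{lem:ext}, $J_0(F_k)\le R^{s_k}J_{s_k}(F_k)\le M$ for some $M$
independent of $k$. By Lemma~\ref{lem:dyadic}, for every $j$ each $F_k$ is within
$C(1+M)/j$ in measure of a union of cubes of $\D_j$ meeting $\Om$. There are
finitely many such unions, so $\{\chi_{F_k}\}$ is totally bounded in $L^1(\R^N)$.
A subsequence therefore converges in $L^1$ and almost everywhere. Its limit is
$\chi_F$ for some $F\subset\Om$, and we take $E:=F\cup G$.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
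Suppose that the lower limit is not $+\infty$. Pass to a subsequence that attains
it, along which $E_k\in\adm_{G_k}$ and $\chi_{E_k}\to\chi_E$ almost everywhere in
$\Om$. Fatou's lemma gives $J_0(E\cap\Om)\le\liminf_kJ_{s_k}(E_k\cap\Om)$, and
Lemma~\ref{lem:ext} gives $L_{s_k}(E_k)\to L_0(E)$. We conclude by~\eqref{split}.
\end{proof}

\subsection{Upper bound}\label{sub:upper}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $F:=E\cap\Om$. If $J_0(F)=+\infty$, then by (i) the sets $E_k:=F\cup G_k$ have
all the required properties. Otherwise, with $j_k$ as in~\eqref{jk}, define
\[
F_k:=S_{j_k}(\chi_F),\qquad E_k:=F_k\cup G_k .
\]
By~\eqref{mass}, $F_k$ and $F$ have the same measure in each $Q\in\D_{j_k}$, and
hence so do their complements. It follows that $|F_k|=|F|$ and
\[
|(F_k\triangle F)\cap Q|\le2\min\{|Q\cap F|,|Q\setminus F|\}.
\]
Summing over $Q$ and using Lemma~\ref{lem:dyadic}, we obtain
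\[
j_k\,|F_k\triangle F|\le2j_k\,d_{j_k}(F)\to0 .
\]
In particular~\eqref{conv} holds, and Lemma~\ref{lem:fill} and~\eqref{jk} give
\[
J_{s_k}(F_k)\le4^{j_ks_k}\bigl(J_0(F)+Cj_k\,|F_k\triangle F|+C2^{-j_k}\bigr)
\longrightarrow J_0(F).
\]
By Lemma~\ref{lem:ext}, $\limsup_k\F^{s_k}_{G_k}(E_k)\le\Per^0_G(E)$. Together
with (i), this completes the proof.
\end{proof}

\subsection{Volume constraints and the scalar correction}\label{sub:var}

The next statement contains~\cite[Theorems~4.16, 4.17 and~4.20]{DPPP26}.

\begin{corollary}
Parts (i)--(iii) of Theorem~\ref{thm:main} remain valid after either of the
following changes.
\begin{itemize}
\item[(a)] For a fixed $m\in[0,|\Om|]$, all sets are required to have measure $m$
in $\Om$.
\item[(b)] We have $G_k\equiv G$, the limits $\alpha(G)$ and
$\lambda_G:=\lim_{s\to0^+}(\alpha^s_1(G)-\alpha(G))/s$ exist and are finite, and
$\F^s_G(E)$ and $\Per^0_G(E)$ are replaced, respectively, by
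\[
\Per^s_G(E)-\frac1s\,\mu_G(|E\cap\Om|)\qquad\text{and}\qquad
\Per^0_G(E)+\lambda_G\bigl(|\Om|-2|E\cap\Om|\bigr).
\]
\end{itemize}
\end{corollary}

\begin{proof}
In case (a), the constraint passes to the limit under~\eqref{conv} and is
respected by the recovery sequence. In case (b), we are adding to $\F^s_G(E)$ the
quantity
\[
\frac{\mu^{(s)}_G(|E\cap\Om|)-\mu_G(|E\cap\Om|)}{s}
=\frac{\alpha^s_1(G)-\alpha(G)}{s}\,\bigl(|\Om|-2|E\cap\Om|\bigr).
\]
This converges, uniformly in $E$, to $\lambda_G(|\Om|-2|E\cap\Om|)$, which is
bounded and continuous under~\eqref{conv}.
\end{proof}

\begin{rem}
Since the boundary enters only through the finiteness of $\I^{1/2}(\Om,\Cc\Om)$,
all the results hold for every bounded measurable set $\Om$ with this property. On
the other hand, our recovery sets are in general neither smooth nor compactly
contained in $\Om$. The density of such sets, proved
in~\cite[Proposition~4.12]{DPPP26}, is bypassed here and not reproved.
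\end{rem}

\begin{thebibliography}{99}

\bibitem{ADM11} L.~Ambrosio, G.~De Philippis, L.~Martinazzi,
Gamma-convergence of nonlocal perimeter functionals,
\emph{Manuscripta Math.} \textbf{134} (2011), 377--403.

\bibitem{CRS10} L.~Caffarelli, J.-M.~Roquejoffre, O.~Savin,
Nonlocal minimal surfaces,
\emph{Comm. Pure Appl. Math.} \textbf{63} (2010), 1111--1144.

\bibitem{CSV19} E.~Cinti, J.~Serra, E.~Valdinoci,
Quantitative flatness results and $BV$-estimates for stable nonlocal minimal
surfaces, \emph{J. Differential Geom.} \textbf{112} (2019), 447--504.

\bibitem{DFP26} E.~Davoli, A.~Fanizza, M.~Picerni,
Closing the gap: Maz'ya--Shaposhnikova and asymptotics of fractional perimeters,
arXiv:2605.03955 (2026).

\bibitem{DLNP21} L.~De Luca, M.~Novaga, M.~Ponsiglione,
The $0$-fractional perimeter between fractional perimeters and Riesz potentials,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{22} (2021), 1559--1596.

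\bibitem{DPPP26} L.~De Luca, G.~Palatucci, M.~Piccinini, M.~Ponsiglione,
Asymptotics of fractional perimeters and first-order selection of minimizers with
prescribed exterior datum, arXiv:2611.36066 (2026).

\bibitem{DP88} R.~A.~DeVore, V.~A.~Popov,
Interpolation of Besov spaces,
\emph{Trans. Amer. Math. Soc.} \textbf{305} (1988), 397--414.

\bibitem{DPV12} E.~Di Nezza, G.~Palatucci, E.~Valdinoci,
Hitchhiker's guide to the fractional Sobolev spaces,
\emph{Bull. Sci. Math.} \textbf{136} (2012), 521--573.

\bibitem{DFPV13} S.~Dipierro, A.~Figalli, G.~Palatucci, E.~Valdinoci,
Asymptotics of the $s$-perimeter as $s\searrow0$,
\emph{Discrete Contin. Dyn. Syst.} \textbf{33} (2013), 2777--2790.

\bibitem{DT23} O.~Dom\'inguez, S.~Tikhonov,
Function spaces of logarithmic smoothness: embeddings and characterizations,
\emph{Mem. Amer. Math. Soc.} \textbf{282} (2023); arXiv:1811.06399.

\bibitem{JW20} S.~Jarohs, T.~Weth,
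Local compactness and nonvanishing for weakly singular nonlocal quadratic forms,
\emph{Nonlinear Anal.} \textbf{193} (2020), 111431.

\bibitem{Lom18} L.~Lombardini,
Approximation of sets of finite fractional perimeter by smooth sets and comparison
of local and global $s$-minimal surfaces,
\emph{Interfaces Free Bound.} \textbf{20} (2018), 261--296.

\bibitem{MS02} V.~Maz'ya, T.~Shaposhnikova,
On the Bourgain, Brezis, and Mironescu theorem concerning limiting embeddings of
fractional Sobolev spaces,
\emph{J. Funct. Anal.} \textbf{195} (2002), 230--238.

\end{thebibliography}

\end{document}
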